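\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle\xi\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Def}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the existence theorem and blow-up criterion
for the two-fluid MHD equations in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.2cm}

{\bf Abstract.} We give an elementary proof of the theorems of Chen and Miao on
strong solutions of the 3D two-fluid MHD equations. Existence, uniqueness and
persistence of regularity come from a single bilinear estimate. The two blow-up
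criteria, including the endpoint $p=\infty$, come from a single $H^1$ energy
inequality, whose cubic terms are bounded pointwise by summing geometric series.
No paraproduct or commutator estimate is used. The same argument continues the
solution under the weaker assumption $u\in L^q_T(B^{2/q-1}_{\infty,\infty})$,
$b\in L^1_T(B^0_{\infty,\infty})$, $1\le q<\infty$, and it needs no resistivity.

\section{Introduction}

The subject of this paper is the Cauchy problem in $\R^3$ for the two-fluid
magnetohydrodynamics system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&u_t-\nu\Delta u+u\cdot\na u-b\cdot\na b+\na\pi=0,\\
&b_t-\al\Delta b_t-\eta\Delta b+u\cdot\na b-b\cdot\na u+h\na\times(J\times b)=0,\\
&\na\cdot u=\na\cdot b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
Here $u$ is the velocity, $b$ the magnetic field and $\pi$ the total (fluid plus
magnetic) pressure. We write $\omega=\na\times u$ for the vorticity and
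$J=\na\times b$ for the current density. The viscosity $\nu$ and the electron
inertia coefficient $\al$ are positive. The resistivity $\eta\ge0$ and the Hall
coefficient $h\in\R$ are arbitrary. The terms containing $\al$ and $h$ account for
the different motions of ions and electrons in a plasma, and without them
\eqref{sys} is the classical MHD system.

N\'u\~nez \cite{Nun} solved \eqref{sys} locally in time under Dirichlet or periodic
boundary conditions. The whole space was treated by Chen and Miao \cite{CM}, whose
first result is the following.

\begin{Theorem}\label{Th1}
Let $s\ge3$, and let $u_0\in H^s(\R^3)$ and $b_0\in H^{s+1}(\R^3)$ be divergence
free. For some $T>0$, problem \eqref{sys} has exactly one solution
$(u,b)\in C([0,T];H^s\times H^{s+1})$. This solution also satisfies
$u\in L^2(0,T;H^{s+1})$.
\end{Theorem}

One then asks which norms must become infinite if the solution breaks down. For
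$b=0$ this is the classical question for the Navier--Stokes equations. There it is
known that each of the following conditions rules out a singularity:

\smallskip
(1) $u\in L^q_T(L^p)$ with $\frac2q+\frac3p\le1$, $3<p\le\infty$ (see \cite{Giga});

(2) $\omega\in L^q_T(\dot B^0_{p,\infty})$ with $\frac2q+\frac3p\le2$,
$3\le p\le\infty$ (see \cite{KOT});

(3) $u\in L^q_T(B^{2/q-1}_{\infty,\infty})$ with $1\le q<\infty$ (see \cite{CS} and
its references).

\smallskip\noindent
For the Hall-MHD system, where $\al=0$, criteria involving both $u$ and $b$ can be
found in \cite{CDL,Dai}. The main result of \cite{CM} is a criterion for
\eqref{sys}. It is the following theorem under hypothesis \eqref{H1} or \eqref{H2}.
We add the weaker hypothesis \eqref{H3}, which our proof covers at no extra cost.

\begin{Theorem}\label{Th2}
Let $s\ge3$ and $0<T<\infty$, and let $(u,b)\in C([0,T);H^s\times H^{s+1})$ solve
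\eqref{sys}. Assume that for some $1\le q<\infty$ one of the following holds:
\begin{align}
&\int_0^T\big(\|u\|^q_{\dot B^0_{p,\infty}}+\|b\|_{\dot B^0_{\infty,\infty}}\big)\,dt<\infty,
&&\frac2q+\frac3p\le1,\quad 3<p\le\infty;\label{H1}\\
&\int_0^T\big(\|\omega\|^q_{\dot B^0_{p,\infty}}+\|J\|^q_{\dot B^0_{p,\infty}}\big)\,dt<\infty,
&&\frac2q+\frac3p\le2,\quad 3\le p\le\infty;\label{H2}\\
&\int_0^T\big(\|u\|^q_{B^{2/q-1}_{\infty,\infty}}+\|b\|_{B^0_{\infty,\infty}}\big)\,dt<\infty.
\label{H3}
\end{align}
Then $(u,b)$ extends beyond $T$ in the same class. More precisely, take any one of
the three integrals, with any admissible exponents, and any $0\le t_0<T$. The
solution blows up at $T$ if and only if this integral diverges on $(t_0,T)$.
\end{Theorem}

Chen and Miao estimate the $\dot H^s$ norm directly. They localize the equations in
frequency and prove a commutator lemma in Besov spaces by Bony's decomposition. They
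then apply it separately to \eqref{H1}, to \eqref{H2} with $p<\infty$, and to
\eqref{H2} with $p=\infty$, where a logarithmic Sobolev inequality is also needed.
We know of no later proof for this system.

Our proof rests on two observations. First, once $1-\al\Delta$ is inverted, the Hall
term loses no derivative. One product estimate then gives Theorem \ref{Th1}, and
reduces Theorem \ref{Th2} to a bound for $(u,b)$ in $L^2_T(H^2)$. Second, this bound
follows from differentiating the equations just once. At that level the Leibniz rule
replaces the commutator lemma, and only $\|\na b\|_4$ and $\|\na u\|_3$ remain to be
estimated. One pointwise inequality handles both, for all $p$ and $q$ together.

The ingredients have well-known sources. The contraction argument is of Fujita--Kato
type \cite{FK}, and inverting $1-\al\Delta$ is standard for Voigt models \cite{LT}.
The cancellation in the Hall term is the one used in \cite{CM,CDL}. Lemma \ref{Lpt}
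is a form of the refined Sobolev inequality of G\'erard, Meyer and Oru \cite{GMO},
and its pointwise proof is Oru's, as presented by Brezis and Mironescu \cite{BM}.
Inequalities of this kind have been used in $H^1$ estimates for fluids, for example
in \cite{ZY}. The closest work in method is that of Cheskidov and Shvydkoy \cite{CS}
on the Navier--Stokes equations, adapted to Hall-MHD by Dai \cite{Dai}. From
\cite{CS} we take the comparison of $\|\Delta_ju\|_\infty$ with $\ve2^j$, and the way
this comparison produces the exponent $q$. In those papers it is combined with
frequency decompositions of the trilinear terms. Our contribution is to combine it
with the pointwise inequality instead, so that no product has to be decomposed.

\begin{Remark}\rm
Step 1 of Section 4 treats $u$ and $b$ separately, so the hypotheses can be mixed.
For $\omega$ it allows $\frac32<p\le\infty$ with $\frac2q+\frac3p\le2$. For $J$ it
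needs only $J\in L^1_T(\dot B^0_{r,\infty})$ for some $3\le r\le\infty$. Since
$L^p\hookrightarrow\dot B^0_{p,\infty}$, the versions in Lebesgue spaces follow too.
If \eqref{H1} or \eqref{H2} holds with $q=\infty$, in the sense of an essential
supremum, then it holds with a finite admissible $q$, so this case is included.
\end{Remark}

\begin{Remark}\rm
We do not try to optimize the a priori bound on the $H^s\times H^{s+1}$ norm, which
is not part of either theorem. Ours contains more iterated exponentials than the
bounds obtained in the course of the proof in \cite{CM}.
\end{Remark}

\noindent{\bf Notation:} We write $\|\cdot\|_p$ for the $L^p(\R^3)$ norm,
$\langle\cdot,\cdot\rangle$ for the $L^2$ inner product, $L^q_T(X)=L^q(0,T;X)$ and
$\jx=(1+|\xi|^2)^{1/2}$. The relation $A\lesssim B$ means $A\le CB$. Constants may
depend on the exponents and on $\nu,\eta,\al,h$. In Section 4 they may also depend on
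the initial energy, but never on $t$.

\section{Preliminaries}

Fix a smooth radial function $\varphi\ge0$, supported in
$\{\frac34\le|\xi|\le\frac83\}$, with $\sum_{j\in\Z}\varphi(2^{-j}\xi)=1$ for
$\xi\ne0$. Put $\Delta_j=\varphi(2^{-j}D)$ and $S_0=1-\sum_{j\ge0}\Delta_j$.

\begin{Def}
For $f\in L^2(\R^3)$, $1\le p\le\infty$ and $\sigma\in\R$, set
\[
\|f\|_{\dot B^0_{p,\infty}}=\sup_{j\in\Z}\|\Delta_jf\|_p,\qquad
\|f\|_{B^\sigma_{\infty,\infty}}=\|S_0f\|_\infty+\sup_{j\ge0}2^{j\sigma}\|\Delta_jf\|_\infty .
\]
\end{Def}

For $f\in L^2$ the series $\sum_{j\in\Z}\Delta_jf$ converges to $f$ in $L^2$, and hence
\begin{equation}\label{sum}
|f|\le\sum_{j\in\Z}|\Delta_jf|\quad\text{a.e.}
\end{equation}
We shall use three Bernstein inequalities. For $j\in\Z$, $1\le p\le\infty$ and a
divergence free field $v\in H^1$,
\begin{equation}\label{Bern}
\begin{gathered}
\|\Delta_j\na v\|_\infty\lesssim2^j\|\Delta_jv\|_\infty,\qquad
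\|\Delta_jv\|_\infty\lesssim2^{3j/p}\|\Delta_jv\|_p,\\
\|\Delta_jv\|_\infty\lesssim2^{j(3/p-1)}\|\Delta_j\na\times v\|_p .
\end{gathered}
\end{equation}
They are the cases $k=1,0,-1$ of Lemma \ref{Lbern}, the last one because
$v=(-\Delta)^{-1}\na\times(\na\times v)$. That lemma and the only two others we need
are proved in the Appendix.

\section{Local existence and uniqueness}

Let $X$ and $Z$ be the spaces of pairs of divergence free fields in
$H^s\times H^{s+1}$ and in $H^{s-1}\times H^{s+1}$, respectively. Let $\mathbb P$ be the
Leray projector and $A=1-\al\Delta$. For divergence free fields we have
\[
u\cdot\na b-b\cdot\na u=-\na\times(u\times b),\qquad
\na\times(J\times b)=\na\times\dv(b\otimes b).
\]
So, after the pressure is eliminated, \eqref{sys} is the following equation for $U=(u,b)$:
\begin{equation}\label{abs}
U_t+\mathcal LU=Q(U,U),\qquad U(0)=U_0,
\end{equation}
where $\mathcal LU=(-\nu\Delta u,\,-\eta\Delta A^{-1}b)$ and
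\[
Q(U,U')=\Big(\mathbb P\dv(b\otimes b'-u\otimes u'),\
A^{-1}\na\times\big(u\times b'-h\dv(b\otimes b')\big)\Big).
\]
Since $A^{-1}$ gains two derivatives, Lemma \ref{Lprod} gives
\begin{equation}\label{bil}
\begin{aligned}
\|Q(U,U')\|_Z&\lesssim\|u\otimes u'\|_{H^s}+\|u\times b'\|_{H^s}+\|b\otimes b'\|_{H^{s+1}}\\
&\lesssim\|U\|_{H^2}\|U'\|_X+\|U'\|_{H^2}\|U\|_X .
\end{aligned}
\end{equation}

\noindent{\bf The linear estimate.} Let $(f,g)\in C([0,T];Z)$. On the Fourier side,
the problem $V_t+\mathcal LV=(f,g)$, $V(0)=V_0\in X$, is a linear ODE for almost every
$\xi$. Its unique solution $V=(v,w)$ is divergence free. Using
$2|\hat v||\hat f|\le\nu\jx^2|\hat v|^2+\nu^{-1}\jx^{-2}|\hat f|^2$ and $\eta\ge0$, we get
\[
\pa_t|\hat v|^2+\nu|\xi|^2|\hat v|^2\le\nu|\hat v|^2+\nu^{-1}\jx^{-2}|\hat f|^2,\qquad
\pa_t|\hat w|^2\le|\hat w|^2+|\hat g|^2 .
\]
Apply Gronwall's lemma for each $\xi$, and integrate against $\jx^{2s}$ and
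$\jx^{2s+2}$, respectively. This gives, with $C_T$ nondecreasing in $T$,
\begin{equation}\label{lin}
\|V(t)\|_X^2+\int_0^t\|\na v\|_{H^s}^2\,dt'\le
C_T\Big(\|V_0\|_X^2+\int_0^t\|(f,g)\|_Z^2\,dt'\Big),\qquad 0\le t\le T.
\end{equation}
The bounds for fixed $\xi$ also give $V\in C([0,T];X)$, by dominated convergence.

\medskip
\noindent{\bf The proof of Theorem \ref{Th1}.} Let $\|U_0\|_X\le R$ with $R>0$, let
$T\le1$, and let $\|\cdot\|$ be the norm of $C([0,T];X)$. Define $\Phi(U)$ as the
solution of the linear problem with data $U_0$ and source $Q(U,U)$. By \eqref{bil}
and \eqref{lin}, there is a constant $C_0$ such that
\[
\|\Phi(U)\|\le C_0\big(R+T^{\frac12}\|U\|^2\big),\qquad
\|\Phi(U)-\Phi(U')\|\le C_0T^{\frac12}\big(\|U\|+\|U'\|\big)\|U-U'\|.
\]
For $T=\tau(R):=\min\{1,(8C_0^2R)^{-2}\}$, the map $\Phi$ is therefore a contraction
of the closed ball of radius $2C_0R$. Its fixed point solves \eqref{abs}, and
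$u\in L^2_T(H^{s+1})$ by \eqref{lin}. If $U$ and $U'$ are two solutions in
$C([0,T];X)$ with the same data, the same two estimates give
\[
\|(U-U')(t)\|_X^2\le C\big(\|U\|+\|U'\|\big)^2\int_0^t\|U-U'\|_X^2\,dt',
\]
and so $U=U'$. \qed

\medskip
\noindent{\bf Continuation.} Let $U\in C([0,T);X)$ be a solution, with $T<\infty$. Then
\begin{equation}\label{cont}
\int_0^T\|U\|_{H^2}^2\,dt<\infty\quad\Longrightarrow\quad U\text{ extends beyond }T.
\end{equation}
Indeed, \eqref{bil} and \eqref{lin} give
\[
\|U(t)\|_X^2\le C\|U_0\|_X^2+C\int_0^t\|U\|_{H^2}^2\|U\|_X^2\,dt',\qquad t<T,
\]
with $C$ independent of $t$. By Gronwall's lemma, $\|U\|_X$ is bounded on $[0,T)$ by
some $R$. It remains to restart the solution at a time later than $T-\tau(R)$ and to
use uniqueness.

\section{Blow-up criterion}

We now prove Theorem \ref{Th2} by checking the hypothesis of \eqref{cont}. Equation
\eqref{abs} shows that $U\in C^1([0,T);H^1\times H^4)$, which justifies the
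computations below. Pair the equations in \eqref{sys} with $u$ and $b$. The nonlinear
terms cancel, the Hall term because $\langle J\times b,J\rangle=0$. Thus
\begin{equation}\label{en}
\|u(t)\|_2^2+\|b(t)\|_2^2+\al\|\na b(t)\|_2^2\le\|u_0\|_2^2+\|b_0\|_2^2+\al\|\na b_0\|_2^2 .
\end{equation}

\noindent{\bf Step 1. A common consequence of the hypotheses.} Put
\[
M(t)=\sup_{j\ge0}2^{j(2/q-1)}\|\Delta_ju(t)\|_\infty,\qquad
N(t)=\sup_{j\ge0}\|\Delta_jb(t)\|_\infty .
\]
Since only $j\ge0$ occurs, \eqref{Bern} gives
\begin{align*}
M&\lesssim\|u\|_{\dot B^0_{p,\infty}}\ \ \text{if }\tfrac2q+\tfrac3p\le1,
&N&\le\|b\|_{\dot B^0_{\infty,\infty}},\\
M&\lesssim\|\omega\|_{\dot B^0_{p,\infty}}\ \ \text{if }\tfrac2q+\tfrac3p\le2,
&N&\lesssim\|J\|_{\dot B^0_{p,\infty}}\ \ \text{if }p\ge3 .
\end{align*}
Also $M\le\|u\|_{B^{2/q-1}_{\infty,\infty}}$ and $N\le\|b\|_{B^0_{\infty,\infty}}$. As
$q\ge1$ and $T<\infty$, each of \eqref{H1}--\eqref{H3} implies
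\begin{equation}\label{H}
M^q+N\in L^1(0,T).
\end{equation}
This is all we use from now on.

\medskip
\noindent{\bf Step 2. The $H^1$ inequality.} Let
\[
Y(t)=e+\|\na u(t)\|_2^2+\|\na b(t)\|_2^2+\al\|\na^2b(t)\|_2^2 .
\]
Apply $\pa_k$ to \eqref{sys}, pair with $(\pa_ku,\pa_kb)$, and sum over $k$. The terms
with an undifferentiated factor $u$ or $b$ disappear, because
\begin{gather*}
\langle u\cdot\na\pa_ku,\pa_ku\rangle=\langle u\cdot\na\pa_kb,\pa_kb\rangle=0,\qquad
\langle\pa_kJ\times b,\pa_kJ\rangle=0,\\
\langle b\cdot\na\pa_kb,\pa_ku\rangle+\langle b\cdot\na\pa_ku,\pa_kb\rangle=0 .
\end{gather*}
What is left is
\begin{align*}
\tfrac12Y'+\nu\|\na^2u\|_2^2+\eta\|\na^2b\|_2^2
=\sum_k\Big(&-\langle\pa_ku\cdot\na u,\pa_ku\rangle+\langle\pa_kb\cdot\na b,\pa_ku\rangle
-\langle\pa_ku\cdot\na b,\pa_kb\rangle\\
&+\langle\pa_kb\cdot\na u,\pa_kb\rangle-h\langle J\times\pa_kb,\pa_kJ\rangle\Big).
\end{align*}
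By H\"older's inequality,
\begin{equation}\label{H1est}
\tfrac12Y'+\nu\|\na^2u\|_2^2\le\|\na u\|_3^3+C\|\na b\|_4^2\big(\|\na u\|_2+\|\na^2b\|_2\big).
\end{equation}

\noindent{\bf Step 3. The magnetic term.} For $j<0$ we have
$\|\Delta_jb\|_\infty\lesssim\|b\|_2\lesssim1$, by \eqref{Bern} and \eqref{en}. Hence
$\|\Delta_j\na b\|_\infty\lesssim(1+N)2^j$ for every $j\in\Z$. Now \eqref{sum} and
Lemma \ref{Lpt}, with $f=\na b$, $m=1$ and $\Lambda=\Z$, give
$\|\na b\|_4^2\lesssim(1+N)\|\na^2b\|_2$. Since $\al>0$, it follows that
\begin{equation}\label{mag}
\|\na b\|_4^2\big(\|\na u\|_2+\|\na^2b\|_2\big)\lesssim(1+N)Y .
\end{equation}

\noindent{\bf Step 4. The velocity term.} Fix $t$, let $\ve>0$, and put
\[
\Lambda=\{j\ge0:\ \|\Delta_ju\|_\infty\le\ve2^j\},\qquad
F=\sum_{j\in\Lambda}|\Delta_j\na u|,\qquad
L=\sum_{j\in\Z\setminus\Lambda}\|\Delta_j\na u\|_\infty .
\]
By \eqref{sum}, $|\na u|\le L+F\le2\max\{L,F\}$ a.e., and therefore
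\begin{equation}\label{split}
|\na u|^3\le2L|\na u|^2+8F^3\quad\text{a.e.}
\end{equation}
For $j\in\Lambda$ we have $\|\Delta_j\na u\|_\infty\lesssim\ve2^{2j}$. Lemma \ref{Lpt},
with $f=\na u$ and $m=2$, gives $\|F\|_3^3\le C_1\ve\|\na^2u\|_2^2$, where $C_1$
depends only on $\varphi$. We fix $\ve=\nu/(16C_1)$.

It remains to bound $L$. By \eqref{Bern} and \eqref{en}, the indices $j<0$ contribute
at most $C\sum_{j<0}2^{5j/2}\|u\|_2\lesssim1$. Let $j\ge0$ lie outside $\Lambda$. The
last inequality in \eqref{Bern}, with $p=2$, gives
\[
\ve2^j<\|\Delta_ju\|_\infty\lesssim2^{j/2}\|\na u\|_2 .
\]
Thus $2^j\lesssim Y$, and as $Y\ge e$ there are at most $C\log Y$ such indices. For
each of them,
\[
\|\Delta_j\na u\|_\infty\lesssim2^j\|\Delta_ju\|_\infty
\le2^j\|\Delta_ju\|_\infty\Big(\frac{\|\Delta_ju\|_\infty}{\ve2^j}\Big)^{q-1}
\le\ve^{1-q}M^q .
\]
Hence $L\lesssim1+M^q\log Y$. Integrating \eqref{split} over $\R^3$, we obtain
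\begin{equation}\label{vel}
\|\na u\|_3^3\le\tfrac\nu2\|\na^2u\|_2^2+C(1+M^q)\,Y\log Y .
\end{equation}

\noindent{\bf Step 5. Conclusion.} Inserting \eqref{mag} and \eqref{vel} into
\eqref{H1est} gives
\begin{equation}\label{fin}
Y'+\nu\|\na^2u\|_2^2\le C(1+M^q+N)\,Y\log Y .
\end{equation}
In particular $(\log\log Y)'\le C(1+M^q+N)$, so $Y$ is bounded on $[0,T)$ by
\eqref{H}. Integrating \eqref{fin} then shows that $\na^2u\in L^2_T(L^2)$. Together
with \eqref{en}, this gives $u\in L^2_T(H^2)$ and $b\in L^\infty_T(H^2)$. By
\eqref{cont}, the solution extends beyond $T$.

For the last assertion of the theorem, note that
$\|\Delta_jf\|_p\lesssim\|f\|_p\lesssim\|f\|_{H^2}$ for $2\le p\le\infty$. Together
with \eqref{Bern}, this shows that every norm in \eqref{H1}--\eqref{H3} is at most
$C\|U\|_X$. So the integrals are always finite on $(0,t_0)$, and they are finite on
$(0,T)$ if the solution extends. If it does not extend, we have just shown that they
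are infinite on $(0,T)$, hence on $(t_0,T)$. This proves Theorem \ref{Th2}. \qed

\section{Appendix}

Here we prove the three inequalities used above. The first two are classical. The
third is the refined Sobolev inequality discussed in the Introduction.

\begin{Lemma}\label{Lbern}
Let $a$ be a scalar or matrix symbol, smooth on $\R^3\setminus\{0\}$ and homogeneous
of degree $k$. For $f\in L^2$, $j\in\Z$ and $1\le p\le\infty$,
\[
\|a(D)\Delta_jf\|_\infty\le C2^{j(k+3/p)}\|\Delta_jf\|_p .
\]
\end{Lemma}

\begin{proof}
Take $\psi\in C_c^\infty(\R^3\setminus\{0\})$ equal to $1$ on the support of
$\varphi$. The convolution kernel $\kappa$ of $(a\psi)(D)$ is a Schwartz function, and
$a(D)\Delta_jf=2^{j(k+3)}\kappa(2^j\cdot)*\Delta_jf$. Apply H\"older's inequality.
\end{proof}

\begin{Lemma}\label{Lprod}
For $\sigma\ge2$ and $f,g\in H^\sigma(\R^3)$,
\[
\|fg\|_{H^\sigma}\le C\big(\|f\|_{H^2}\|g\|_{H^\sigma}+\|g\|_{H^2}\|f\|_{H^\sigma}\big).
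\]
\end{Lemma}

\begin{proof}
From $\jx^\sigma\le2^\sigma(\langle\xi-\zeta\rangle^\sigma+\langle\zeta\rangle^\sigma)$ we get
\[
\jx^\sigma|\widehat{fg}|\lesssim|\hat f|*\big(\langle\cdot\rangle^\sigma|\hat g|\big)
+|\hat g|*\big(\langle\cdot\rangle^\sigma|\hat f|\big).
\]
Now use $L^1*L^2\subset L^2$ and the bound $\|\hat f\|_1\lesssim\|f\|_{H^2}$, which
holds because $\jx^{-2}\in L^2(\R^3)$.
\end{proof}

\begin{Lemma}\label{Lpt}
Let $m\in\{1,2\}$, $K>0$, $\Lambda\subset\Z$ and $f\in H^1(\R^3)$. Suppose that
$\|\Delta_jf\|_\infty\le K2^{mj}$ for all $j\in\Lambda$. Then
$F=\sum_{j\in\Lambda}|\Delta_jf|$ satisfies
\[
\int_{\R^3}F^{2+\frac2m}\,dx\le CK^{\frac2m}\|\na f\|_2^2,
\]
where $C$ depends only on $\varphi$.
\end{Lemma}

\begin{proof}
Let $G=\big(\sum_{j\in\Z}2^{2j}|\Delta_jf|^2\big)^{1/2}$. Since
$\sum_j2^{2j}\varphi(2^{-j}\xi)^2\le C|\xi|^2$, Plancherel's theorem gives
$\|G\|_2\le C\|\na f\|_2$. For every $x$ and every $\lambda>0$,
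\[
F(x)\le\sum_{2^j\le\lambda}K2^{mj}+\sum_{2^j>\lambda}2^{-j}G(x)
\le2K\lambda^m+2\lambda^{-1}G(x).
\]
If $G(x)=0$, then $F(x)=0$. If $0<G(x)<\infty$, choose $\lambda^{m+1}=G(x)/K$. In
both cases $F(x)^{m+1}\le4^{m+1}KG(x)^m$. Raise this to the power $2/m$ and integrate.
\end{proof}

\end{document}
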